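\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\smt}{smt}
\DeclareMathOperator{\mst}{mst}
\def\eps{\varepsilon}

\title{On the Steiner ratio of rectilinear spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We disprove the conjecture of Graham and Hwang (1976) that the Steiner ratio of the rectilinear space $\ell_1^d$ equals $d/(2d-1)$. It fails in every dimension $d\ge 3$; in three-dimensional space there is a counterexample with $22$ points. Moreover, we find the asymptotic behaviour of this ratio: it equals $\frac12+\frac{1+o(1)}{2d\log_2 d}$, so the conjectured excess over $1/2$ is wrong already in the order of magnitude.

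The method behind the lower bound works for an arbitrary norm. It shows that the Steiner ratio of every finite-dimensional normed space is strictly greater than $1/2$, and that its infimum over $d$-dimensional spaces is $\frac12+e^{-\Theta(d)}$.
\end{abstract}

\section{Introduction}

Let $X$ be a finite-dimensional normed space. This paper is about the Steiner problem in $X$.

\begin{problem}\label{problem}
Given a finite set $P\subset X$, find a tree with straight edges that has all points of $P$ among its vertices and has the least possible total length.
\end{problem}

A solution always exists and is called a \textit{Steiner tree}. The points of $P$ are its \textit{terminals}, and we write $\smt(P)$ for its length. If no vertices other than the terminals are allowed, one gets a \textit{minimal spanning tree}, whose length is denoted by $\mst(P)$. The book~\cite{HRW} is a general reference for both notions.

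Two basic questions about Problem~\ref{problem} are how many solutions it has and how short they can be. For the Euclidean plane, Basok, Cherkashin, Rastegaev and Teplitskaya~\cite{BCRT} answered the first one for a typical input: the solution is unique outside a set of configurations of codimension one. We study the second question, which asks for the \textit{Steiner ratio}
\[
    \rho(X)=\inf\left\{\frac{\smt(P)}{\mst(P)}\ \middle|\ P\subset X,\ 2\le |P|<\infty\right\}.
\]
Walking around a Steiner tree shows that $\rho(X)\ge 1/2$; this observation is due to Moore, see~\cite{GP}.

The two classical cases are the Euclidean norm and the \textit{rectilinear} norm $\|x\|=|x_1|+\dots+|x_d|$. We write $\ell_1^d$ for $\mathbb R^d$ with the latter norm. For the Euclidean plane Gilbert and Pollak~\cite{GP} proposed the value $\sqrt3/2$; see~\cite{Ke,Tep} for recent accounts. Their guess that the regular simplex is extremal in higher dimensions is false for all $d\ge3$, see~\cite{DS}. For the rectilinear plane Hwang~\cite{Hwang} proved that $\rho(\ell_1^2)=2/3$. This value is attained by the four points $\pm e_1,\pm e_2$. In any dimension the $2d$ points $\pm e_i$ are joined by a star of length $2d$, while each of their spanning trees has length $2(2d-1)$. This example led to the following conjecture.

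\begin{conjecture}[Graham--Hwang,~\cite{GH}]\label{conj}
For every $d$ one has $\rho(\ell_1^d)=\dfrac{d}{2d-1}$.
\end{conjecture}

The conjecture is one of the standard open problems on the Steiner ratio, see~\cite{Cieslik,DLNP}. As far as we know, it has been neither proved nor refuted for any $d\ge3$. We refute it for all of them.

\begin{theo}\label{counter}
For every $d\ge3$ there is a set $P\subset\ell_1^d$ of $14d-20$ integer points with $\smt(P)\le 22d-17$ and $\mst(P)\ge 44d-50$. Consequently,
\[
    \rho(\ell_1^d)\le\frac{22d-17}{44d-50}<\frac{d}{2d-1}.
\]
In particular, $\rho(\ell_1^3)\le 49/82<3/5$.
\end{theo}

\begin{figure}[h]
\centering
\begin{tikzpicture}[x={(0.8cm,0cm)},y={(0.3cm,0.36cm)},z={(0cm,0.7cm)}]
\draw[very thick,blue] (0,0,0)--(16,0,0)
 (2,0,-2)--(2,0,2) (2,0,0)--(2,2,0) (3,0,0)--(3,-1,0)
 (4,0,0)--(4,0,-1)--(4,1,-1) (5,0,0)--(5,0,1)
 (6,2,0)--(6,0,0)--(6,0,-2) (7,0,0)--(7,-1,0)
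 (8,0,0)--(8,0,2) (8,0,1)--(8,1,1) (9,0,0)--(9,0,-1)
 (10,-2,0)--(10,2,0) (11,0,0)--(11,0,1)
 (12,0,0)--(12,0,-1)--(12,1,-1) (13,0,0)--(13,-1,0)
 (14,0,-2)--(14,0,2) (14,0,0)--(14,2,0);
\foreach \pa/\pb/\pc in {0/0/0,2/2/0,2/0/2,2/0/-2,3/-1/0,4/1/-1,5/0/1,6/2/0,6/0/-2,7/-1/0,8/1/1,8/0/2,9/0/-1,10/2/0,10/-2/0,11/0/1,12/1/-1,13/-1/0,14/2/0,14/0/2,14/0/-2,16/0/0}
 \fill (\pa,\pb,\pc) circle[radius=2pt];
\end{tikzpicture}
\caption{A tree of length $49$ in $\ell_1^3$. Every spanning tree of its $22$ terminals has length at least $82$.}
\label{fig}
\end{figure}

Conjecture~\ref{conj} predicts that $\rho(\ell_1^d)-1/2$ is about $1/(4d)$. Our second result gives the true asymptotics.

\begin{theo}\label{asymp}
As $d\to\infty$,
\[
    \rho(\ell_1^d)=\frac12+\frac{1+O(1/\sqrt{\log d})}{2d\log_2 d}.
\]
\end{theo}

Equivalently, a minimal spanning tree in $\ell_1^d$ approximates a Steiner tree within the factor $2-\frac{2+o(1)}{d\log_2 d}$, and this factor is best possible.

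\subsection{Arbitrary norms}

Gao, Du and Graham~\cite{GDG} extended the bound $\rho\ge2/3$ to all normed planes. In higher dimensions we know of no earlier bound above $1/2$ that holds for all norms, or even for $\ell_1^d$ with general $d$. The proof of Theorem~\ref{asymp} provides one.

\begin{theo}\label{norms}
Let $X$ be a normed space of dimension $d$.
\begin{itemize}
\item[(i)] One has $\rho(X)\ge\dfrac12+\dfrac{1}{1000\,d\,5^d}$.
\item[(ii)] If the unit ball of $X$ is a polytope with $2n$ vertices, $n\ge2$, then $\rho(X)\ge\dfrac12+\dfrac{1-O(1/\sqrt{\log n})}{2n\log_2 n}$, where the implied constant is absolute.
\end{itemize}
\end{theo}

The vertices of the cube show that $\rho(\ell_\infty^d)\le\frac12+\frac1{2^{d+1}-2}$, so the exponential decay in (i) cannot be avoided.

\subsection{Where the logarithm comes from}

Suppose that a tree is almost half as long as the spanning tree of its terminals. If two of its branches go in the same coordinate direction, their ends are closer in $\ell_1^d$ than along the tree, and the spanning tree gets a shortcut. One can prevent this by putting a piece of ``spine'' between the two branches. The point of our examples is that the same piece of spine can separate branches of many different sizes. The lower bound shows that, on average, no tree can reuse its spine for more than about $\log_2 d$ dyadic sizes.

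Both arguments use a one-dimensional fact: points $x_i$ of a segment with sizes $w_i$ such that $|x_i-x_j|\ge2\min(w_i,w_j)$ have total size at most logarithmic in their number, and the dyadic arrangement is asymptotically the best one. Facts of this kind are known from the work of de Bruijn and Erd\H{o}s~\cite{dBE} and from the analysis of the greedy algorithm for online Steiner trees~\cite{IW}. We also use two standard devices: building a spanning tree along a rooted Steiner tree, and decomposing a rooted tree into longest paths. Everything we need is proved below.

\medskip

\textbf{Structure of the paper.} Section~\ref{sec:examples} contains the constructions. We prove Theorem~\ref{counter} in Section~\ref{subsec:counter} and build asymptotically extremal sets in Section~\ref{subsec:comb}. In Section~\ref{sec:lower} we establish a general upper bound on the length of a spanning tree and complete the proof of Theorem~\ref{asymp}. Section~\ref{sec:norms} treats arbitrary norms. Two routine lemmas are proved in the Appendix.

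\section{Sets with a small Steiner ratio}
\label{sec:examples}

In both constructions the spanning tree is estimated by the following lemma, which is proved in the Appendix.

\begin{lemma}\label{groups}
Let $P$ be a disjoint union of non-empty groups $P_1,\dots,P_s$. Suppose that points of different groups are at distance at least $D$, and distinct points of $P_i$ are at distance at least $r_i\le D$. Then
\[
    \mst(P)\ge D(s-1)+\sum_{i=1}^s r_i(|P_i|-1).
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{counter}}
\label{subsec:counter}

Write the points of $\ell_1^d$ as $(x,p)$ with $x\in\mathbb R$ and $p\in\ell_1^{d-1}$. By a \textit{direction} we mean a standard basis vector of $\ell_1^{d-1}$ or its opposite. Every $p$ has a unique representation $p=\sum_s p_s s$ over all directions $s$, with $p_s\ge0$ and $p_sp_{-s}=0$. We say that $p$ \textit{uses} $s$ if $p_s>0$. In this notation
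\begin{equation}\label{eq:overlap}
    \|p-p'\|=\|p\|+\|p'\|-2\omega(p,p'),\qquad\text{where }\ \omega(p,p')=\sum_s\min(p_s,p'_s).
\end{equation}

Fix two opposite directions $A$ and $B=-A$ and a third direction $C$. Let $U$ be the set of the remaining $2d-5$ directions. The set $P$ consists of the points $(x,p)$ in the table below, where $u$ runs over $U$. The last column is the length needed to attach the points with one given $x$ to the first axis.
\[
\begin{array}{c|c|c}
x & p & \text{length}\\ \hline
0,\ 16 & 0 & 0\\
2,\ 14 & 2u,\ 2A,\ 2B & 2(2d-3)\\
6 & 2u,\ 2B & 2(2d-4)\\
10 & 2u,\ 2C & 2(2d-4)\\
4,\ 12 & B+u & 2d-4\\
8 & A+u,\ 2A & 2d-3\\
3,\ 7,\ 13 & C & 1\\
5,\ 11 & A & 1\\
9 & B & 1
\end{array}
\]
For $d=3$ one may take $A=(0,1)$, $C=(-1,0)$ and $U=\{(1,0)\}$. This gives the points shown in Fig.~\ref{fig}:
\begin{gather*}
(0,0,0),\ (2,2,0),\ (2,0,\pm2),\ (3,-1,0),\ (4,1,-1),\ (5,0,1),\ (6,2,0),\ (6,0,-2),\ (7,-1,0),\ (8,1,1),\\
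(8,0,2),\ (9,0,-1),\ (10,\pm2,0),\ (11,0,1),\ (12,1,-1),\ (13,-1,0),\ (14,2,0),\ (14,0,\pm2),\ (16,0,0).
\end{gather*}

\paragraph{Step 1. A short tree.}
Take the segment $[0,16]$ of the first axis. For $x=4$ and $x=12$ draw a unit segment from $(x,0)$ to $(x,B)$, and join its end to the terminals with this $x$ by unit segments. For $x=8$ do the same with $(8,A)$. Join every other terminal $(x,p)$ directly to $(x,0)$. Summing the lengths from the table, we get
\[
    \smt(P)\le 16+6+5(2d-3)+6(2d-4)=22d-17.
\]

\paragraph{Step 2. Terminals with different $x$ are at distance at least $4$.}
Assign to a terminal $(x,p)$ the interval with centre $x$ and half-length $2-\|p\|$. These intervals are $[-2,2]$ and $[14,18]$ for the two ends, $[x-1,x+1]$ for odd $x$, and the single point $x$ in all other cases. For two terminals with $x\ne x'$ the distance between their intervals is
\[
    \gamma=|x-x'|-(2-\|p\|)-(2-\|p'\|)\ge0.
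\]
By~\eqref{eq:overlap}, the distance between the terminals themselves is $4+\gamma-2\omega(p,p')$. So we have to check that $\gamma\ge2\omega(p,p')$.

For each direction $s$ we list the intervals of the terminals that use it. An entry is bold if $p_s=2$ for some terminal with this interval; otherwise $p_s=1$.
\[
\begin{array}{r|l}
u\in U & \mathbf2,\ 4,\ \mathbf6,\ 8,\ \mathbf{10},\ 12,\ \mathbf{14}\\
A & \mathbf2,\ [4,6],\ \mathbf8,\ [10,12],\ \mathbf{14}\\
B & \mathbf2,\ 4,\ \mathbf6,\ [8,10],\ 12,\ \mathbf{14}\\
C & [2,4],\ [6,8],\ \mathbf{10},\ [12,14]
\end{array}
\]
In each row any two entries are at distance at least $2$, and any two bold entries are at distance at least $4$. This proves $\gamma\ge2\omega$ for terminals that have at most one direction in common. The only pairs with two common directions are $(4,B+u)$ and $(12,B+u)$, and for them $\gamma=8$ and $\omega=2$.

\paragraph{Step 3. The spanning tree.}
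Distinct terminals with the same $x\in\{2,6,10,14\}$ are at distance $4$. Distinct terminals with the same $x\in\{4,8,12\}$ are at distance $2$. Make one group for each of $x=4,8,12$; these groups have $2d-5$, $2d-4$ and $2d-5$ points. Let each of the other $2+6+2(2d-3)+2(2d-4)=8d-6$ terminals form its own group. There are $8d-3$ groups and $14d-20$ terminals in total, and Lemma~\ref{groups} gives
\[
    \mst(P)\ge4(8d-4)+2(6d-17)=44d-50.
\]
Finally, the inequality $(22d-17)(2d-1)<d(44d-50)$ is equivalent to $6d>17$, which holds for $d\ge3$. \qed

\subsection{A dyadic comb}
\label{subsec:comb}

The set above has branches of two sizes. We now use about $\log_2 d$ sizes.

\begin{prop}\label{comb}
Let $q,k,n$ be positive integers and $d=n+q2^{k+1}+2$. Then there are a finite set $P\subset\ell_1^d$ and a tree of some length $L$ connecting it such that
\[
    \mst(P)\ge\left(2-\frac{4(1+1/q)}{(2n-1)k}\right)L.
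\]
\end{prop}

\begin{proof}
Put $N=q2^k$ and $t_j=j2^{1-k}$ for $j=0,\dots,N$, so that $t_N=2q$. Let $b_j$ be the largest of the numbers $1,\frac12,\dots,2^{-k}$ for which $t_j$ is an integer multiple of $2b_j$. For $i\neq j$ both $t_i$ and $t_j$ are multiples of $2\min(b_i,b_j)$, hence
\begin{equation}\label{eq:dyadic}
    |t_i-t_j|\ge2\min(b_i,b_j).
\end{equation}
The value $1$ occurs $q+1$ times among the $b_j$, and for $1\le i\le k$ the value $2^{-i}$ occurs $q2^{i-1}$ times. Therefore
\[
    \beta:=\sum_j b_j=q+1+\frac{qk}2.
\]

Denote the first $2N+2$ standard basis vectors of $\ell_1^d$ by $e,f_0,\dots,f_N,f'_0,\dots,f'_{N-1}$. Let $U$ consist of the other $n$ basis vectors and their opposites. The set $P$ is the union of the groups
\[
    P_j=\{t_je+(1-b_j)f_j+b_ju\ \mid\ u\in U\},\qquad j=0,\dots,N,
\]
and of $N$ one-point groups
\[
    z_j=(t_j+2^{-k})e+(1-2^{-k})f'_j,\qquad j=0,\dots,N-1.
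\]
Distinct points of $P_j$ are at distance $2b_j\le 2$. By~\eqref{eq:dyadic}, the distance between a point of $P_i$ and a point of $P_j$, $i\neq j$, is at least
\[
    |t_i-t_j|+(1-b_i)+(1-b_j)+|b_i-b_j|=2+|t_i-t_j|-2\min(b_i,b_j)\ge2.
\]
The distance from $z_i$ to a point of $P_j$ is at least $2^{-k}+(1-2^{-k})+1=2$. The distance between $z_i$ and $z_j$, $i\ne j$, is at least $2^{1-k}+2(1-2^{-k})=2$. So Lemma~\ref{groups} yields
\[
    \mst(P)\ge4N+2(2n-1)\beta.
\]

To connect $P$, take the segment from $0$ to $2qe$. Attach to it a segment of length $1-2^{-k}$ for each $z_j$. For each $P_j$ attach a segment of length $1-b_j$ in the direction $f_j$, and join its end to the $2n$ points of $P_j$ by segments of length $b_j$. The total length is
\[
    L=2q+(N-q)+(N+1)+(2n-1)\beta=2N+q+1+(2n-1)\beta.
\]
Thus $2L-\mst(P)\le2q+2$, while $L\ge(2n-1)qk/2$. The proposition follows.
\end{proof}

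\section{Proof of Theorem~\ref{asymp}}
\label{sec:lower}

It remains to show that every tree can be turned into a sufficiently short spanning tree. In Sections~\ref{subsec:weights}--\ref{subsec:proofkey} the normed space $X$ is arbitrary.

\subsection{Admissible weights}
\label{subsec:weights}

A \textit{binary tree on $P$} is a finite rooted tree whose vertices are mapped to $X$ so that the leaves are mapped bijectively onto $P$, and in which every \textit{inner} vertex, that is, every vertex other than a leaf, has exactly two children. We use the same letter for a vertex and its image. The length $|e|$ of an edge is the distance between its ends, and it may be zero. The next lemma is proved in the Appendix.

\begin{lemma}\label{binary}
If $|P|\ge2$, then there is a binary tree on $P$ of length $\smt(P)$.
\end{lemma}

For a function $f$ on the edges, $f[v,v']$ denotes its sum along the path between $v$ and $v'$. The length of this path is denoted by $l[v,v']$.

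\begin{definition}
A function $w$ on the edges of a binary tree is an \emph{admissible weight} if $0\le w(e)\le|e|$ for all $e$, and for any two distinct leaves $a,b$ with the lowest common ancestor $v$
\begin{equation}\label{eq:admissible}
    \|a-b\|\le l[a,b]-2\min(w[v,a],w[v,b]).
\end{equation}
\end{definition}

\begin{lemma}\label{polytope}
Suppose that the unit ball of $X$ is a polytope with $2n$ vertices. Then every binary tree of length $L$ has an admissible weight with $\sum_e w(e)\ge L/(2n)$.
\end{lemma}

\begin{proof}
For an edge $e$ from a vertex $v$ to its child $c$ write $c-v=\sum_u w_u(e)u$, where $u$ runs over the vertices of the unit ball, $w_u(e)\ge0$ and $\sum_u w_u(e)=|e|$. Choose $u$ with $\sum_e w_u(e)\ge L/(2n)$ and put $w=w_u$.

Let $a,b,v$ be as in the definition, and put $\alpha=w[v,a]$, $\beta=w[v,b]$. Then $\|a-v-\alpha u\|\le l[v,a]-\alpha$ and $\|b-v-\beta u\|\le l[v,b]-\beta$. Hence $\|a-b\|\le l[a,b]-\alpha-\beta+|\alpha-\beta|$, which is~\eqref{eq:admissible}.
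\end{proof}

The main statement of this section is the following.

\begin{prop}\label{key}
Let $n\ge1$ and $0<\eta\le1/4$. Suppose that a binary tree on $P$ has length $L$ and carries an admissible weight with $\sum_e w(e)\ge L/(2n)$. Then
\[
    \mst(P)\le\left(2-\frac{2-3\eta}{n\,(\log_2 n+76/\eta)}\right)L.
\]
\end{prop}

\subsection{The defect of a binary tree}
\label{subsec:defect}

Fix a binary tree on $P$ with root $o$, length $L$ and an admissible weight $w$. For a vertex $v$ let $g(v)$ be the least value of $l[v,a]$ over the leaves $a$ below $v$; for a leaf, $g(v)=0$. For an inner vertex $v$ with children $c_1,c_2$ put
\[
    g_i(v)=l[v,c_i]+g(c_i),\qquad i=1,2,
\]
so that $g(v)=\min(g_1(v),g_2(v))$. Let $m(v)$ be the least distance in $X$ between a leaf of the subtree rooted at $c_1$ and a leaf of the subtree rooted at $c_2$. Clearly $m(v)\le g_1(v)+g_2(v)$.

Choose for each inner $v$ a segment realizing $m(v)$. By induction on the subtrees, these segments form a spanning tree of $P$. So
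\begin{equation}\label{eq:S}
    \mst(P)\le 2L-S,\qquad\text{where }\ S:=2L-\sum_v m(v),
\end{equation}
and our task is to bound $S$ from below. Define the \textit{defect} of the edge $vc_i$ by
\[
    \lambda(vc_i)=\bigl(g_i(v)-g(v)\bigr)+\tfrac12\bigl(g_1(v)+g_2(v)-m(v)\bigr).
\]
Both summands are non-negative. Let $\Lambda$ be the sum of the defects of all edges.

\begin{lemma}\label{defect}
The following statements hold:
\begin{itemize}
\item[(i)] $S=\Lambda+2g(o)$ and $\sum_v g(v)\le L$.
\item[(ii)] If $v'$ lies below $v$, then $l[v,v']+g(v')\le g(v)+\lambda[v,v']$.
\item[(iii)] If distinct leaves $a,b$ have the lowest common ancestor $v$, then $2\min(w[v,a],w[v,b])\le\lambda[a,b]$.
\end{itemize}
\end{lemma}

\begin{proof}
Summing the definition of $g_i$ over the inner vertices gives $\sum_v(g_1+g_2)=L+\sum_v g-g(o)$. In other words,
\[
    L=g(o)+\sum_v\max(g_1(v),g_2(v)).
\]
This implies $\sum_v g(v)\le L$. The defects of the two edges going down from $v$ add up to $2\max(g_1(v),g_2(v))-m(v)$. Hence $\Lambda=2L-2g(o)-\sum_v m(v)$, and (i) is proved.

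For a single edge, (ii) says that $g_i(v)\le g(v)+\lambda(vc_i)$, which is true by the definition of $\lambda$. The general case follows by summation along the path.

To prove (iii), let $a$ belong to the subtree rooted at $c_1$ and $b$ to the one rooted at $c_2$. By (ii) we have $l[v,a]\le g_1(v)+\lambda[c_1,a]$ and $l[v,b]\le g_2(v)+\lambda[c_2,b]$. Since $\|a-b\|\ge m(v)$, inequality~\eqref{eq:admissible} gives
\[
    2\min(w[v,a],w[v,b])\le g_1(v)+g_2(v)-m(v)+\lambda[c_1,a]+\lambda[c_2,b]\le\lambda[a,b].\qedhere
\]
\end{proof}

\subsection{Separated points on a line}
\label{subsec:line}

We will cut the tree into paths and look at the branches attached to a single path. In the next lemma one should think of $x_j$ as the position of the $j$-th branch, of $w_j$ and $\eps_j$ as its weight and defect, and of $h_j$ as the value of $g$ at the point where it is attached.

\begin{lemma}\label{line}
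Let $0\le x_1\le\dots\le x_m\le Y$, and let non-negative numbers $w_j,\eps_j,h_j$, $j=1,\dots,m$, satisfy
\begin{itemize}
\item[(a)] $2\min(w_i,w_j)\le|x_i-x_j|+\eps_i+\eps_j$ for $i\ne j$;
\item[(b)] $2w_j\le Y+\eps_j$ and $w_j\le h_j+\eps_j$ for all $j$;
\item[(c)] $h_j\ge h_i-(x_j-x_i)$ for $i<j$.
\end{itemize}
Then for all $R\ge1$ and $0<\eta\le1/4$
\[
    (1-\eta)\sum_j w_j\le\left(\frac14\log_2R+3\right)Y+\frac1{4R}\sum_j h_j+\frac{17}\eta\sum_j\eps_j.
\]
\end{lemma}

\begin{proof}
\textit{Step 1. Removing the errors $\eps_j$.}
Discard all indices with $\eps_j\ge\eta w_j$. Their total weight is at most $\eta^{-1}\sum_j\eps_j$. Go through the other indices in the order of non-increasing weight. Keep $j$ if $|x_i-x_j|\ge2(1-\eta)w_j$ for all indices $i$ kept earlier. Otherwise reject $j$ and assign it to one earlier kept index $i$ that violates this inequality.

Suppose that $j$ is assigned to $i$. Then $w_j\le w_i$, so (a) gives
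\[
    2w_j<2(1-\eta)w_j+\eps_i+\eta w_j,
\]
that is, $w_j<\eps_i/\eta$. For $k\ge1$ put $p=2^{-k}\eps_i/\eta$ and consider the indices $j$ assigned to $i$ with $p<w_j\le2p$. Their points $x_j$ lie in the open interval of length $8p$ centred at $x_i$. By (a), any two of these points are at distance greater than $2p-4\eta p\ge p$. So there are at most $8$ such indices, and their total weight is at most $16p$. Summing over $k$, we see that the indices assigned to $i$ have total weight at most $16\eps_i/\eta$.

Thus the discarded and rejected indices together weigh at most $17\eta^{-1}\sum_j\eps_j$. From now on we consider only the kept indices and put $u_j=(1-\eta)w_j>0$. The selection rule, condition (b) and the inequality $\eps_j<\eta w_j$ give
\begin{equation}\label{eq:kept}
    |x_i-x_j|\ge2\min(u_i,u_j)\quad(i\ne j),\qquad u_j\le Y/2,\qquad u_j\le h_j.
\end{equation}
It is enough to prove that
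\begin{equation}\label{eq:goal}
    \sum_j u_j\le\left(\frac14\log_2R+3\right)Y+\frac1{4R}\sum_j h_j.
\end{equation}

\textit{Step 2. Splitting into blocks.}
Let $i$ be the first kept index. Its \textit{block} consists of all kept $j\ge i$ with $x_j-x_i\le u_i/2$, and $i$ is the \textit{leader} of this block. Remove the block and repeat. The distance from a leader $i$ to the next leader exceeds $u_i/2$, and the last leader has $u_i\le Y/2$. Hence
\begin{equation}\label{eq:leaders}
    \sum_{i\text{ is a leader}}u_i\le\frac52\,Y.
\end{equation}

\textit{Step 3. The estimate inside a block.}
Fix a block with leader $i$ and put $D=u_i/2$. By (c) and~\eqref{eq:kept}, every other index $j$ of the block satisfies $h_j\ge u_i-D=D$ and $u_j<u_i$. For $0<\alpha\le D$ define
\[
    \varphi(\alpha)=\alpha\log_2\frac{4D}\alpha\ge2\alpha.
\]
For $\alpha,\beta>0$ with $\alpha+\beta\le D$ we have
\[
    \varphi(\alpha)+\varphi(\beta)-\varphi(\alpha+\beta)=(\alpha+\beta)\,H\!\left(\frac\alpha{\alpha+\beta}\right)\ge2\min(\alpha,\beta).
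\]
Here $H(t)=-t\log_2t-(1-t)\log_2(1-t)$, and $H(t)\ge2\min(t,1-t)$ because $H$ is concave, $H(0)=H(1)=0$ and $H(1/2)=1$.

Let $\Phi$ be the sum of $\varphi$ over the gaps between consecutive points of the block. Delete the points other than the leader one at a time, always choosing a point $x_j$ with the smallest $u_j$. By~\eqref{eq:kept}, each gap adjacent to $x_j$ at that moment is at least $2u_j$. If $x_j$ has two neighbours, then two such gaps merge. If $x_j$ is the rightmost point, then one such gap disappears. In both cases the inequalities above show that $\Phi$ drops by at least $4u_j$. At the end $\Phi=0$, so the initial value of $\Phi$ is at least $4\sum_{j\ne i}u_j$.

If $\alpha$ is one of the initial gaps and $x_j$ is its right end, then the inequality $\log_2t\le t$ gives
\[
    \varphi(\alpha)=\alpha\log_2(4R)+\alpha\log_2\frac D{R\alpha}\le\alpha\,(2+\log_2R)+\frac{h_j}R.
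\]
The gaps of all the blocks have total length at most $Y$. Therefore
\[
    \sum_{j\text{ is not a leader}}u_j\le\frac14(2+\log_2R)\,Y+\frac1{4R}\sum_j h_j.
\]
Together with~\eqref{eq:leaders} this proves~\eqref{eq:goal}.
\end{proof}

\subsection{Proof of Proposition~\ref{key}}
\label{subsec:proofkey}

We keep the notation of Section~\ref{subsec:defect}. At each inner vertex $v$, mark one of the two edges going down from $v$, namely an edge that starts a path of the largest weight from $v$ to a leaf. Then following the marked edges down from any vertex produces such a path of the largest weight.

For a leaf $a$ let $\pi_a$ be the path that goes up from $a$ along marked edges as long as possible and then, unless it has reached the root, takes one more edge. The paths $\pi_a$ partition the set of edges. Exactly one of them, $\pi_{a_0}$, consists of marked edges only. Each of the others ends with an unmarked edge, and so they are in bijection with the inner vertices. We write $w(\pi)$ and $\lambda(\pi)$ for the sums along a path $\pi$.

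Fix a leaf $b$. Let $v_1,\dots,v_m$ be the inner vertices whose marked edges belong to $\pi_b$, listed from the bottom to the top. Let $\pi_{a_j}$ be the path that contains the unmarked edge going down from $v_j$. Put
\[
    Y=\lambda(\pi_b),\qquad x_j=\lambda[v_j,b],\qquad w_j=w(\pi_{a_j}),\qquad \eps_j=\lambda(\pi_{a_j}),\qquad h_j=g(v_j).
\]
Then $0\le x_1\le\dots\le x_m\le Y$. Let us check the other assumptions of Lemma~\ref{line}.

\begin{itemize}
\item[(a)] For $i<j$ the lowest common ancestor of $a_i$ and $a_j$ is $v_j$. We have $w[v_j,a_j]=w_j$, $w[v_j,a_i]\ge w_i$ and $\lambda[a_i,a_j]=\eps_i+(x_j-x_i)+\eps_j$. It remains to apply Lemma~\ref{defect}(iii).
\item[(b)] By the choice of the marked edges, $w[v_j,b]\ge w_j$. So Lemma~\ref{defect}(iii) for the leaves $a_j$ and $b$ gives $2w_j\le x_j+\eps_j\le Y+\eps_j$. By Lemma~\ref{defect}(ii) we also have $w_j\le l[v_j,a_j]\le h_j+\eps_j$.
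\item[(c)] This is Lemma~\ref{defect}(ii) with $v=v_j$ and $v'=v_i$.
\end{itemize}

Apply Lemma~\ref{line} with $R=n/\eta$ and sum over all leaves $b$. Every inner vertex occurs exactly once as some $v_j$, and every path except $\pi_{a_0}$ occurs exactly once as some $\pi_{a_j}$. By Lemma~\ref{defect}(i), the numbers $Y$ sum up to $\Lambda\le S$, the numbers $\eps_j$ to at most $S$, and the numbers $h_j$ to at most $L$. For the remaining path Lemma~\ref{defect} gives $w(\pi_{a_0})\le g(o)+\Lambda\le S$. We obtain
\[
    (1-\eta)\frac L{2n}\le(1-\eta)\sum_e w(e)\le\left(\frac14\log_2\frac n\eta+4+\frac{17}\eta\right)S+\frac{\eta L}{4n}.
\]
Since $\frac14\log_2(1/\eta)\le1/\eta$ and $4\le1/\eta$, this implies
\[
    \frac{(2-3\eta)L}{4n}\le\left(\frac14\log_2n+\frac{19}\eta\right)S.
\]
The proposition now follows from~\eqref{eq:S}. \qed

\subsection{Proof of Theorem~\ref{asymp}}
\label{subsec:proofasymp}

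The unit ball of $\ell_1^d$ has $2d$ vertices. Apply Lemma~\ref{binary}, Lemma~\ref{polytope} and Proposition~\ref{key} with $n=d$. Since $\frac1{2-\delta}\ge\frac12+\frac\delta4$ for $0\le\delta<2$, we get
\begin{equation}\label{eq:explicit}
    \rho(\ell_1^d)\ge\frac12+\frac{2-3\eta}{4d\,(\log_2d+76/\eta)}\qquad\text{for all }\ 0<\eta\le\frac14.
\end{equation}
For large $d$ the choice $\eta=(\log_2d)^{-1/2}$ gives the required lower bound.

For the upper bound let $d$ be large, and apply Proposition~\ref{comb} with
\[
    q=\lceil\log_2d\rceil,\qquad k=\lfloor\log_2(d/q^2)\rfloor,\qquad n=d-q2^{k+1}-2.
\]
Then $k=\log_2d-O(\log\log d)$ and $n=d\,(1-O(1/\log d))$. Hence $\rho(\ell_1^d)\le\frac1{2-\delta}=\frac12+\frac\delta4+O(\delta^2)$, where
\[
    \delta=\frac{4(1+1/q)}{(2n-1)k}=\frac{2+O(\log\log d/\log d)}{d\log_2d}.
\]
This completes the proof. \qed

\section{Steiner ratio of an arbitrary normed space}
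\label{sec:norms}

For a general norm we group the edges according to their approximate directions.

\begin{lemma}\label{net}
Every binary tree of length $L$ in a $d$-dimensional normed space has an admissible weight with $\sum_e w(e)\ge L/(2\cdot5^d)$.
\end{lemma}

\begin{proof}
Take a maximal set of unit vectors with pairwise distances greater than $1/2$. The balls of radius $1/4$ around them are disjoint and lie in the ball of radius $5/4$ around the origin, so there are at most $5^d$ such vectors. Every unit vector is within distance $1/2$ of one of them.

Orient all edges away from the root. There is a vector $u$ in our set such that the edges whose unit directions are within $1/2$ of $u$ have total length at least $L/5^d$. Call these edges red. Put $w(e)=|e|/2$ for red edges and $w(e)=0$ for the others.

Let leaves $a,b$ have the lowest common ancestor $v$, and put $s=2\min(w[v,a],w[v,b])$. On each of the paths from $v$ to $a$ and from $v$ to $b$ choose pieces of red edges of total length exactly $s$. On either path the sum of the corresponding vectors is within $s/2$ of $su$, so the two sums differ by a vector of norm at most $s$. The remaining parts of the paths have total length $l[a,b]-2s$. Thus $\|a-b\|\le l[a,b]-s$, which is~\eqref{eq:admissible}.
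\end{proof}

\begin{proof}[Proof of Theorem~\ref{norms}]
Lemma~\ref{binary}, Lemma~\ref{net} and Proposition~\ref{key} with $n=5^d$ and $\eta=1/4$ give
\[
    \rho(X)\ge\frac12+\frac5{16\cdot5^d\,(d\log_25+304)}\ge\frac12+\frac1{1000\,d\,5^d}.
\]
This proves (i). The derivation of~\eqref{eq:explicit} used only the number of vertices of the unit ball, so the same argument proves (ii).
\end{proof}

\begin{remark}
For large $d$ Theorem~\ref{asymp} and the example of the cube show that $\rho(\ell_\infty^d)<\rho(\ell_1^d)$. Thus a normed space and its dual may have different Steiner ratios.
\end{remark}

We close with two questions that our results do not settle. First, we have not found the exact value of $\rho(\ell_1^d)$ for any fixed $d\ge3$, and we have no reason to believe that $49/82$ is optimal for $d=3$. Second, Theorem~\ref{norms}(ii) and the cube give
\[
    \frac{1-o(1)}{d\,2^d}\le\rho(\ell_\infty^d)-\frac12\le\frac1{2^{d+1}-2}.
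\]
We do not know whether a construction like the dyadic comb attains the left-hand side.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{groups}]
A spanning tree of $P$ has $|P|-1$ edges. Since it has no cycles, at most $|P_i|-1$ of them have both ends in $P_i$. Such edges have length at least $r_i$, and edges between different groups have length at least $D$. So the total length is at least
\[
    D(|P|-1)-\sum_{i=1}^s(D-r_i)(|P_i|-1)=D(s-1)+\sum_{i=1}^s r_i(|P_i|-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{binary}]
Start with a Steiner tree for $P$. Repeatedly delete the leaves that are not terminals. At each non-terminal vertex of degree $2$ replace the two edges by a single straight edge. Move each terminal of degree at least $2$ to a new leaf attached by an edge of length zero. Split each vertex of degree greater than $3$ into vertices of degree $3$ joined by edges of length zero. Finally, subdivide one edge and take the new vertex as the root. The result is a binary tree on $P$. None of these operations increases the length, and the length cannot drop below $\smt(P)$.
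\end{proof}

\end{document}
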